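\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\jac}[2]{\left(\frac{#1}{#2}\right)}
\newcommand{\eps}{\varepsilon}
\newcommand{\ord}{\operatorname{ord}}

\begin{document}
\title[Absolute bounds in elliptic divisibility sequences]{Absolute bounds for primitive divisors and prime powers in elliptic divisibility sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In a three-parameter family of elliptic divisibility sequences with varying $j$-invariant, every term beyond the sixth is shown to have a primitive divisor. For the images of these sequences under a $2$-isogeny, no term beyond the third is a prime power. The results are unconditional. The proof uses quadratic reciprocity in place of Diophantine approximation.
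\end{abstract}
\maketitle

\section{Introduction}

Let $P$ be a non-torsion rational point on an elliptic curve, given by a Weierstrass equation with integer coefficients. For $n\ge1$ write
\begin{equation}\label{Bn}
x(nP)=\frac{A_n}{B_n^2}
\end{equation}
in lowest terms, with $B_n=B_n(P)>0$. Then $B_m\mid B_n$ when $m\mid n$, and $(B_n)$ is the {\it elliptic divisibility sequence} of $P$. A {\it primitive divisor} of $B_n$ is a prime which divides $B_n$ and no earlier term. The {\it length} of $B_n$ is its number of distinct prime factors.

Everest, Miller and Stephens \cite{ems} showed that only finitely many terms are prime powers when $P$ is {\it magnified}, that is, the image of a rational point under a non-trivial isogeny. Everest and King \cite{ek} showed that $l$ successive magnifications leave only finitely many terms of length at most $l$. They conjectured that, on a minimal model, the index of a term is bounded in terms of its length alone. There is a parallel question for primitive divisors. Silverman \cite{silwief} proved that all large terms have one. It is natural to ask for an absolute bound on the exceptional indices, like the bound $30$ for Lucas sequences \cite{bhv}.

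Most of the known uniform results bound the number of exceptional terms rather than their indices. Ingram and Silverman \cite{is} did this for primitive divisors under the $abc$ conjecture, and unconditionally in some families. Everest, Ingram, Mah\'e and Stevens \cite{eims} did it for prime terms of magnified sequences under Lang's height conjecture. The index bounds of Verzobio \cite{verz} and Mah\'e \cite{mahe} depend upon the curve in general, and Mah\'e's become uniform under conjectures of Lang and Hall--Lang. Absolute index bounds are known for certain points in families of twists \cite{emw,ing1,vy}.

The obstacle is that $P$ may be extremely close, in the real topology, to a point of order $n$. This would make $B_n$ small. Lower bounds for elliptic logarithms depend too strongly upon the curve to exclude it uniformly. The same obstacle accounts for the one large integral multiple left open in \cite{ing2}. We overcome it for a family of curves
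\begin{equation}\label{curve}
E:\quad y^2+xy=x^3+ax^2+bx,\qquad a,b\in\mathbb Z.
\end{equation}
The point $T=[0,0]$ has order $2$. By V\'elu's formulae \cite{velu}, it generates the kernel of an isogeny $\sigma$ from $E$ to
$$E':\quad y^2+xy=x^3+ax^2-4bx-(4a+1)b,$$
with $x(\sigma(P))=x(P)+b/x(P)$.

\begin{theorem}\label{zsig}
Suppose that $b<0$, that $b\equiv1\pmod4$, and that $b((4a+1)^2-64b)$ is square-free. Let $R\in E(\mathbb Q)$ be any point with $x(R)\equiv1\pmod4$. Then $R$ is non-torsion, and $B_n(R)$ has a primitive divisor for $n=5$ and for every $n\ge7$. If in addition $4\nmid n$, then some primitive divisor has odd multiplicity in $B_n(R)$.
\end{theorem}

The congruence for $x(R)$ is $2$-adic, so $R$ need not be integral.

\begin{theorem}\label{mag}
In the same situation, let $Q=\sigma(R)$. Then $B_n(Q)$ has a primitive divisor for every $n\ge4$. For odd $n\ge5$ it has at least two primitive divisors of odd multiplicity.
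\end{theorem}

\begin{corollary}\label{cor}
No term $B_n(Q)$ with $n>3$ is a prime power. More generally, for every $l\ge1$ the $l$-magnified point $2^{l-1}Q$ has no term of length at most $l$ with index greater than $3$. If $B_n(Q)$ has length $l$, then $n$ has at most $l+3$ divisors.
\end{corollary}

For these points, then, the finiteness theorems of \cite{ems} and \cite{ek} hold with the uniformity that Everest and King predicted, and the bound is $3$. Theorem \ref{zsig} also shows that the terms $B_5(R),B_7(R),B_9(R),\dots$ are multiplicatively independent modulo squares. Primitive divisors of odd multiplicity are of interest because of the conjectures of Cornelissen and Zahidi \cite{cz}.

\begin{example}\label{ex}
$$E:\quad y^2+xy=x^3+4x^2-3x,\qquad R=[1,1].$$
Here $x(Q)=-2$, $B_3(Q)=7\cdot43$ and $B_5(Q)=31\cdot101\cdot157\cdot997$. The point $R$ lies on the identity component of $E(\mathbb R)$, where the points of odd order are dense.
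\end{example}

The square-free hypothesis is only a convenience. As in \cite{ek}, we can also allow algebraic points with an integral $x$-coordinate. For such a point, $B_n^2$ still means the denominator in (\ref{Bn}). The prime divisors of $B_n$ are those of $B_n^2$, with half the multiplicity.

\begin{definition}
A triple of integers $(r,s,e)$ is {\it standard} if
$$r\equiv s\equiv e\equiv1\pmod4,\qquad rs<0,\qquad \gcd(r,s)=\gcd(e,r-s)=1.$$
Attach to it the curve (\ref{curve}) with
\begin{equation}\label{param}
b=rs,\qquad 4a+1=e-4r-4s,
\end{equation}
and a point $R$ with $x(R)=r$. This point is defined over $\mathbb Q(\sqrt e)$.
\end{definition}

\begin{theorem}\label{general}
The conclusions of Theorems \ref{zsig} and \ref{mag} and of Corollary \ref{cor} hold for the point $R$ attached to any standard triple. All the primitive divisors can be chosen coprime to $rs$.
\end{theorem}

The standard triples have positive density in $\mathbb Z^3$. So do those with $r,e>0$, for which $R$ lies on the real identity component. As far as we know, these are the first unconditional absolute index bounds for such a family, in which the curve and the point vary independently and the real obstacle is present.

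For odd $n$ we will have $x(nR)=rV_n^2/U_n^2$ and $B_n(Q)=|U_nV_n|$. The proof begins with a formula for the Jacobi symbol of $V_m$ modulo $U_n$, which does not involve the real position of $R$. If every primitive divisor of $U_n$ had even multiplicity, this formula would force a certain sum of signs to have too small a period. That sum depends upon $n$ only, and it is handled by a combinatorial argument.

Jacobi symbols between terms of Lucas and Lehmer sequences were used by Cohn \cite{cohn} and Rotkiewicz \cite{rot}. The lattice point count in Section \ref{recip} follows Eisenstein's proof of quadratic reciprocity. Section \ref{signs} borrows from Rademacher's three-term relation \cite{rad} and from Weber's theorem on the signs of cyclotomic units of $2$-power conductor \cite{weber}. Its last step is in the spirit of Ihara's lemma. Indices divisible by $4$ are treated by a size estimate, as even indices were in \cite{emw}.

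\medskip
{\bf What remains open.} We do not prove the conjecture of Everest and King in full. Nothing is proved here about the finiteness of prime terms for points which are not magnified. The method also needs a condition at $2$. For example, if $r\equiv s\equiv-e\pmod4$, then the symbols below are trivial for coprime indices.

\section{Recurrences and Valuations}\label{rec}

We use standard facts about the division polynomials $\psi_n,\phi_n$, formal groups and heights from \cite{aec}. Put $c=4a+1$. On $E$ we have $\psi_2^2=4x^3+cx^2+4bx$, and for points $P,P'$ with $x$-coordinates $x,x'$,
\begin{equation}\label{dup}
x(P+T)=\frac bx,\qquad x(2P)=\frac{(x^2-b)^2}{4x^3+cx^2+4bx},
\end{equation}
\begin{equation}\label{add}
x(P+P')\,x(P-P')=\left(\frac{xx'-b}{x-x'}\right)^2.
\end{equation}
Write $x_n=x(nR)$. At $R$ the division polynomials satisfy
\begin{equation}\label{psi}
x_n=\phi_n/\psi_n^2,\qquad \psi_{m+k}\psi_{m-k}=\psi_m^2\psi_k^2(x_k-x_m).
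\end{equation}
Interchanging $r$ and $s$ fixes $E$, preserves standard triples, and replaces $R$ by $R+T$. For odd $m$ put $\eps_m=(m^2-1)/8$, so that $\eps_{mn}\equiv\eps_m+\eps_n\pmod2$.

For the moment regard $r,s,e$ as indeterminates. For odd $m$ and even $k$ define
$$U_m=(-1)^{(m-1)/2}\frac{\psi_m(R)}{r^{(m^2-1)/4}},\qquad D_k=\frac{\psi_k(R)^2}{r^{k^2/2}}.$$
Let $V_m$ be obtained from $U_m$ by interchanging $r$ and $s$. These are even functions of the index, with $U_1=V_1=1$ and $D_2=e$. Define $C_k$ for even $k$ by $C_0=1$ and
\begin{equation}\label{C}
C_{2m}=rV_m^4-sU_m^4,\qquad C_{2k}=C_k^4-bD_k^2.
\end{equation}

\begin{lemma}\label{poly}
All of $U_m,V_m,C_k,D_k$ lie in $\mathbb Z[r,s,e]$. Moreover
\begin{equation}\label{xn}
x_m=rV_m^2/U_m^2,\qquad x_k=C_k^2/D_k,
\end{equation}
and
\begin{equation}\label{UV}
\begin{split}
U_{m+k}U_{m-k}&=C_k^2U_m^2-rD_kV_m^2,\\
V_{m+k}V_{m-k}&=C_k^2V_m^2-sD_kU_m^2.
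\end{split}
\end{equation}
\end{lemma}

\begin{proof}
Let $\Delta_n=\psi_n(R)^2/r^{\lfloor n^2/2\rfloor}$, and let a dash denote the interchange of $r$ and $s$. Thus $x_n'=b/x_n$ for odd $n$, and $x_n'=x_n$ for even $n$. By (\ref{psi}),
$$\frac{\Delta_{n+1}\Delta_{n-1}}{\Delta_n^2}=
\begin{cases}(r-x_n)^2&n\text{ even},\\ (1-x_n/r)^2&n\text{ odd}.\end{cases}$$
So $\delta_n=\Delta_n'/\Delta_n$ satisfies
$$\frac{\delta_{n+1}\delta_{n-1}}{\delta_n^2}=
\begin{cases}(s-x_n)^2/(r-x_n)^2=x_{n+1}x_{n-1}/r^2&n\text{ even},\\ r^2/x_n^2&n\text{ odd},\end{cases}$$
where (\ref{add}) has been used. Since $\delta_1=\delta_2=1$, induction gives $\delta_n=x_n/r$ for odd $n$ and $\delta_n=1$ for even $n$. This proves the first formula in (\ref{xn}). It also shows that $D_k$ and $x_kD_k$ are symmetric in $r$ and $s$.

The polynomials $\psi_n^2$ and $\phi_n$ lie in $\mathbb Z[b,c,x]$, so $\Delta_n$ and $x_n\Delta_n$ lie in $\mathbb Z[r,s,e,1/r]$. By symmetry $D_k$ and $U_m^2=x_m'\Delta_m'/s$ also lie in $\mathbb Z[r,s,e,1/s]$. Hence they lie in $\mathbb Z[r,s,e]$, and so do $U_m$, $V_m$ and $C_k$.

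The duplication formula reads $\phi_{2j}=(\phi_j^2-b\psi_j^4)^2$. Dividing by $r^{2j^2}$ gives $x_{2j}D_{2j}=C_{2j}^2$, by induction on the power of $2$ in $j$. Finally, (\ref{psi}) gives $U_{m+k}U_{m-k}=U_m^2D_k(x_k-x_m)$. This is the first identity in (\ref{UV}), and the second follows by symmetry.
\end{proof}

The case $k=2$ is the recurrence
\begin{equation}\label{two}
\begin{split}
U_{m+2}U_{m-2}&=(r-s)^2U_m^2-reV_m^2,\\
V_{m+2}V_{m-2}&=(r-s)^2V_m^2-seU_m^2.
\end{split}
\end{equation}
In particular $U_3=(r-s)^2-re$. From now on, $(r,s,e)$ is a standard triple.

\begin{lemma}\label{cong}
For odd $m$ and even $k$ the following hold.
\begin{enumerate}
\item[(a)] $U_m\equiv U_3^{\eps_m}\pmod{r(r-s)}$, and $U_m$ is coprime to $r(r-s)$.
\item[(b)] $U_m\equiv V_m\equiv(-1)^{\eps_m}\pmod4$, and $V_m\equiv r^{2\eps_m}\pmod s$.
\item[(c)] Either all the $U_m$ are positive or all the $V_m$ are positive.
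\item[(d)] $C_k$ is non-zero and coprime to $rs$.
\end{enumerate}
\end{lemma}

\begin{proof}
Reduce the polynomial identity (\ref{two}) modulo $r$, or modulo $r-s$, where $V_m\equiv U_m$. In either of these integral domains it becomes $U_{m+2}U_{m-2}=U_3U_m^2$, whose solution is $U_m=U_3^{\eps_m}$. The integer $U_3$ is coprime to $r(r-s)$, so (a) follows. Part (b) follows from (a) and its counterpart for $V_m$.

One of $re$ and $se$ is negative, so (\ref{two}) gives (c). Part (d) follows from (\ref{C}) by induction, since $rs<0$.
\end{proof}

For a prime $p$, a bar will denote reduction modulo a prime of $\mathbb Q(\sqrt e)$ above $p$.

\begin{lemma}\label{val}
Let $p\nmid rs$ be a prime. Then $\bar R$ and $\bar T$ are non-singular, and $\bar T$ has order $2$. Let $m$ and $j$ be odd, and let $k$ be even.
\begin{enumerate}
\item[(a)] $p\mid U_m$ if and only if $m\bar R=O$, and $p\mid D_k$ if and only if $k\bar R=O$. Likewise $p\mid V_m$ if and only if $m\bar R=\bar T$, and $p\mid C_k$ if and only if $k\bar R=\bar T$.
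\item[(b)] If $p\mid U_m$ then $\ord_p(U_{jm})=\ord_p(U_m)+\ord_p(j)$. If $p\mid C_k$ then $\ord_p(C_{jk})=\ord_p(C_k)+\ord_p(j)$.
\item[(c)] If $\bar R$ has odd order $\rho$, then $1<\rho\le p$.
\end{enumerate}
Consequently $\gcd(U_j,V_m)=1$ and $\gcd(C_k,D_k)=1$.
\end{lemma}

\begin{proof}
The discriminant $b^2(c^2-64b)$ is odd. For odd $p\nmid b$, the $x$-coordinate of a singular point is a double root of $4x^2+cx+4b$, so its square is $b$. Thus $\bar T$ is non-singular. If $\bar R$ were singular, then $p$ would divide both $r-s$ and $e$.

At an integral point with non-singular reduction, $\phi_n$ and $\psi_n$ do not both vanish modulo $p$; see \cite{ayad}. So the fractions (\ref{xn}) are in lowest terms at $p$, which proves (a).

If $p\mid e$ then $\bar R$ has order $2$ and differs from $\bar T$, so $p$ divides no $U_m$ or $C_k$. In (b), therefore, $\mathbb Q_p(\sqrt e)$ is unramified over $\mathbb Q_p$. Over such a field, multiplication by an odd $j$ in the formal group increases the valuation of the parameter by $\ord_p(j)$. Apply this to $mR$ and to $kR+T$.

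In (c), both $\bar R$ and $\bar T$ lie in the group of non-singular $\mathbb F_p$-points of the reduced curve or of its quadratic twist. Hence $2\rho\le(\sqrt p+1)^2<2p+2$. Also $\rho>1$ because $U_1=1$.

The last assertion follows from (a) at primes not dividing $rs$, and from Lemma \ref{cong} at the others.
\end{proof}

\section{Reciprocity}\label{recip}

For odd integers $m$ and $n$, let $M(m,n)\in\mathbb F_2$ be the parity of the number of integers $i$ with
$$0<i<|n|/4\quad\text{and}\quad\cos(\pi im/n)<0.$$
This is an even function of each variable, and $M(m+2n,n)=M(m,n)$.

\begin{lemma}\label{lattice}
With $g=\gcd(m,n)$, we have $M(m,n)+M(n,m)=\eps_m\eps_n+\eps_g$.
\end{lemma}

\begin{proof}
Assume $m,n>0$. We count modulo $2$ the pairs $0<\alpha<\beta<1/2$ for which $2m\alpha$ is an odd integer and $n\beta$ is an integer. For a given $\beta$, the number of $\alpha$ is odd exactly when $\cos\pi m\beta<0$. So the pairs with $\beta<1/4$ contribute $M(m,n)$. By the reflection $y\mapsto1/2-y$, the pairs with $\alpha>1/4$ contribute $M(n,m)$. The remaining pairs number
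$$\lfloor(m+1)/4\rfloor\lfloor(n+1)/4\rfloor\equiv\eps_m\eps_n\pmod 2.$$

On the other hand, the parity of the total is given by the sign of
$$\prod_{0<i<n/2}\cos\frac{\pi im}n=(-1)^{\eps_n}\prod_{0<i<n/2}\cos\frac{2\pi im'}n,\qquad m'=\frac{m+n}2.$$
Put $n'=n/g$. Apart from factors equal to $1$, the last product contains each $\cos(2\pi i/n')$ with $0<i<n'/2$ exactly $g$ times. Its sign is therefore $(-1)^{\eps_{n'}}$. So the total is $\eps_n+\eps_{n'}=\eps_g$ in $\mathbb F_2$.
\end{proof}

\begin{proposition}\label{law}
Let $\eta=\jac{r(r-s)}{|U_3|}$. For all odd $m$ and $n$, with $g=\gcd(m,n)$,
$$\jac{V_m}{|U_n|}=(-1)^{M(m,n)}\,\eta^{\eps_g}.$$
\end{proposition}

\begin{proof}
The symbols are non-zero by Lemma \ref{val}. Use (\ref{UV}) with odd index $n$ and even index $m+n$ to get
\begin{equation}\label{period}
V_{m+2n}V_m\equiv(C_{m+n}V_n)^2\pmod{U_n}.
\end{equation}
The same holds with $U$ and $V$ interchanged. By Lemma \ref{cong}(c), $V_m$ and $U_n$ are not both negative. So quadratic reciprocity and Lemma \ref{cong}(b) give
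$$\jac{V_m}{|U_n|}\jac{U_n}{|V_m|}=(-1)^{\eps_m\eps_n}.$$
Comparing with Lemma \ref{lattice}, we may define
$$K(m,n)=(-1)^{M(m,n)}\jac{V_m}{|U_n|}=(-1)^{M(n,m)+\eps_g}\jac{U_n}{|V_m|}.$$
The first expression is invariant under $m\mapsto\pm m+2n$, and the second under $n\mapsto\pm n+2m$. Euclid's algorithm now shows that $K(m,n)=K(g,g)$. In particular $K(g+2,g)=K(1,1)=1$.

It remains to find $K(g,g)$. By (\ref{UV}) with indices $1$ and $g+1$,
$$rV_{g+2}V_g-sU_{g+2}U_g=(r-s)C_{g+1}^2.$$
Also $M(g+2,g)=M(g,g)$, because $\cos(2\pi i/g)>0$ for $0<i<g/4$. Hence
$$K(g,g)=K(g,g)K(g+2,g)=\jac{r(r-s)}{|U_g|}.$$
The integer $r(r-s)$ is positive and divisible by $4$. So $w\mapsto\jac{r(r-s)}{|w|}$ is a Dirichlet character modulo $r(r-s)$. Lemma \ref{cong}(a) then gives $K(g,g)=\eta^{\eps_g}$.
\end{proof}

\section{Sums of Signs}\label{signs}

There are no elliptic curves in this section, and all functions take values in $\mathbb F_2$. For $y\in\mathbb R/\mathbb Z$, put $f(y)=1$ if $\cos2\pi y>0$ and $f(y)=0$ if $\cos2\pi y<0$. Then $f$ is even, and
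\begin{equation}\label{dist}
f(y+\tfrac12)=f(y)+1,\qquad\sum_{j=0}^{l-1}f(y+j/l)=f(ly)\quad(l\text{ odd}).
\end{equation}
The second relation follows from $\prod_j2\cos2\pi(y+j/l)=2\cos2\pi ly$.

Throughout, $X$ denotes a finite set of rational numbers in $(0,1/2)$ with odd denominators. For integers $t$ and $q$ put
$$F_X(t,q)=\sum_{y\in X}f(ty)f(qy).$$
For odd $n\ge3$, let $X_n$ be the set of fractions in $(0,1/2)$ with exact denominator $n$. It represents the elements of order $n$ in $\mathbb R/\mathbb Z$, up to sign. Write $F_n=F_{X_n}$ and $F_n(m)=F_n(m,1)$. The value $F_n(t,q)$ is unchanged when $t$ and $q$ are multiplied by the same unit modulo $n$.

\begin{proposition}\label{aper}
Let $n\ge5$ be odd, and let $p$ be a prime factor of $n$. There are integers $m_1\equiv m_2\pmod{n/p}$ with $F_n(m_1)\ne F_n(m_2)$. If $n$ is a power of $p$, they can be chosen so that neither is divisible by $n$.
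\end{proposition}

Two lemmas are needed first.

\begin{lemma}\label{down}
Let $l$ be a prime with $l\mid n$ and $l<n$. If $l\mid t$ and $l\nmid q$, then
$$F_n(t,q)=\begin{cases}F_{n/l}(t/l,q)&\text{if }l^2\mid n,\\ F_{n/l}(t/l,q)+F_{n/l}(t,q)&\text{otherwise.}\end{cases}$$
\end{lemma}

\begin{proof}
Let $z$ have order $n/l$. By (\ref{dist}), the sum of $f(ty)f(qy)$ over the $l$ solutions of $ly=z$ is $f((t/l)z)f(qz)$. If $l^2\mid n$, all these solutions have order $n$. Otherwise exactly one has order $n/l$ and must be removed. Now sum over $z$, up to sign.
\end{proof}

Let $N_X$ be the even step function on $\mathbb R/\mathbb Z$ which jumps exactly at the points of $\pm X$ and vanishes at $1/2$. On $[0,1/2]$, the value $N_X(\alpha)$ counts the elements of $X$ above $\alpha$. Let $Z_q$ be the set of zeros of $\cos2\pi qy$ in $(0,1/2)$, and let $\mathcal P$ be the set of coprime pairs $(t,q)$ of opposite parity. For $(t,q)\in\mathcal P$ the sets $X$, $Z_t$ and $Z_q$ are pairwise disjoint, as one sees from the powers of $2$ in the denominators. Define
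$$S_X(t,q)=\sum_{\alpha\in Z_q}N_X(\alpha)f(t\alpha).$$
This is even in each variable and has period $4q$ in $t$.

The step function $f(ty)f(qy)$ equals $1$ at $y=0$. It jumps by $f(t\alpha)$ at $\alpha\in Z_q$ and by $f(q\alpha)$ at $\alpha\in Z_t$. Summation by parts therefore gives
\begin{equation}\label{swap}
S_X(t,q)+S_X(q,t)=F_X(t,q)+|X|.
\end{equation}
In the same way, $\sum_{\alpha\in Z_q}N_X(\alpha)=F_X(0,q)+|X|$. Since $2q\alpha\equiv1/2\pmod1$ on $Z_q$, it follows that
\begin{equation}\label{shift}
S_X(t+2q,q)+S_X(t,q)=F_X(0,q)+|X|.
\end{equation}

Let $\Theta\subset GL_2(\mathbb Z)$ be generated by the maps sending $(t,q)$ to $(q,t)$, $(-t,q)$ and $(t+2q,q)$. It contains $\Gamma(2)$, and by Euclid's algorithm it acts transitively on $\mathcal P$.

For odd $L$, say that $X$ has {\it level} $L$ if, for $(t,q)\in\mathcal P$, the values $F_X(t,q)$ and $F_X(0,q)$ depend only upon the class of $(t,q)$ in $\mathbb P^1(\mathbb Z/L\mathbb Z)$. For example, any union of sets $X_d$ with $d\mid L$ has level $L$. By (\ref{swap}), (\ref{shift}) and induction on word length, a set of level $L$ has the following property for each fixed $\gamma\in\Theta$:
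\begin{equation}\label{cocycle}
S_X(\gamma v)+S_X(v)\text{ depends only upon the class of }v\text{ in }\mathbb P^1(\mathbb Z/L\mathbb Z).
\end{equation}

\begin{lemma}\label{key}
Suppose $X$ has level $L$. Suppose also that, for some $v_1\in\mathcal P$, the function $S_X$ is constant on the elements of $\mathcal P$ congruent to $v_1$ modulo $2L$. Then $X$ is empty.
\end{lemma}

\begin{proof}
Let $v\equiv v'\pmod{2L}$ be elements of $\mathcal P$, and choose $\gamma\in\Theta$ with $\gamma v=v_1$. Then $S_X(\gamma v)=S_X(\gamma v')$, so $S_X(v)=S_X(v')$ by (\ref{cocycle}). Now take $q=2^j$ with $j\ge1$. As a function of odd $t$, the sum $S_X(t,q)$ has periods $2L$ and $4q$, so it is constant.

The group $G=(\mathbb Z/4q\mathbb Z)^*/\{\pm1\}$ is cyclic of order $q$, and $u\mapsto u/4q$ identifies it with $Z_q$. In $\mathbb F_2[G]$ put
$$H=\sum_{u\in G}f(u/4q)[u],\qquad W=\sum_{u\in G}N_X(u/4q)[u]^{-1}.$$
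Then $HW=\sum_tS_X(t,q)[t]$. If $\xi$ is $1$ plus a generator of $G$, then $\mathbb F_2[G]=\mathbb F_2[\xi]/(\xi^q)$. The sum of all the elements of $G$ is $\xi^{q-1}$, so $HW$ is divisible by $\xi^{q-1}$.

The element $\iota=[1+2q]$ has order $2$, so $1+\iota=\xi^{q/2}$. The first relation in (\ref{dist}) says that $(1+\iota)H=\xi^{q-1}$. Hence $H$ is $\xi^{q/2-1}$ times a unit. It follows that $W$ is divisible by $\xi^{q/2}$, so $(1+\iota)W=0$. This means that
$$N_X(\alpha+\tfrac12)=N_X(\alpha)\quad\text{for all }\alpha\in\pm Z_q.$$
As $j$ varies, these points $\alpha$ are dense in $\mathbb R/\mathbb Z$. So the set of jumps $\pm X$ is stable under translation by $1/2$. Its elements have odd denominators, so it is empty.
\end{proof}

\begin{proof}[Proof of Proposition \ref{aper}]
We first relate $F_n$ to $M$. For $y\in X_n$ we have $\cos\pi(2m-n)y=(-1)^{ny}\cos2\pi my$. By M\"obius inversion,
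\begin{equation}\label{MF}
\sum_{d\mid n}\mu(n/d)M(2m-n,d)=F_n(m)+\kappa_n,
\end{equation}
where $\kappa_n$ does not depend upon $m$.

\medskip
{\it Case 1: $n=p\equiv\pm1\pmod8$.} Suppose $F_p$ is constant on the units modulo $p$. We have
$$F_p(0)=F_p(1)=\lfloor p/4\rfloor=(p-1)/2=|X_p|$$
in $\mathbb F_2$. So $F_p(t,q)=|X_p|$ for all $t$ and $q$. By (\ref{swap}) and (\ref{shift}), $S_{X_p}$ is invariant under $\Theta$, hence constant. This contradicts Lemma \ref{key}.

\medskip
{\it Case 2: $n=p\equiv\pm3\pmod8$.} Write $p=w_0+uh$ with $w_0=\pm3$, with $u$ odd and positive, and with $h\ge8$ a power of $2$. For $w\equiv w_0\pmod8$, Lemma \ref{lattice} gives
$$M(w-h,w)=1+M(w,w-h)=1+M(w-2h,w-h).$$
Apply this $u$ times, starting from $w=p$. Since $M(\cdot,\pm3)=0$, the result is $M(p-h,p)=1$. But $M(1,p)=0$, so by (\ref{MF}) the function $F_p$ is not constant on the units.

\medskip
{\it Case 3: $n=p\rho$ is square-free and $\rho>1$.} Suppose $F_n(m)$ has period $\rho$. We claim that $X_n$ then has level $\rho$.

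First, $F_n(0,q)=0$ for all $q$. If $q$ is coprime to $n$, this follows from Lemma \ref{down}. If a prime $l$ divides both $q$ and $n$, then $f(qy)$ is constant on the fibres of multiplication by $l$ from $X_n$ to $X_{n/l}$, and these have even size $l-1$.

Next let $t$ and $q$ be coprime. Put $d_1=\gcd(t,n)$, $d_2=\gcd(q,n)$ and $n'=n/(d_1d_2)$. Choose $m$ with
$$m\equiv0\pmod{d_1d_2},\qquad qm\equiv d_2t\pmod{n'}.$$
Then $F_n(t,q)=F_n(m)$. Indeed, if $n'>1$, repeated use of Lemma \ref{down} gives
$$F_n(t,q)=\sum_{u_1\mid d_1}\sum_{u_2\mid d_2}F_{n'}(t/u_1,q/u_2)=\sum_{u\mid d_1d_2}F_{n'}(m/u)=F_n(m),$$
where $u=u_1d_2/u_2$. If $n'=1$, apply the lemma to every prime factor of $n$ except one, say $l$. This gives an even number of terms equal to $F_l(0,1)$, so $F_n(t,q)=0=F_n(m)$.

The class of $(t,q)$ in $\mathbb P^1(\mathbb Z/\rho\mathbb Z)$ determines $m$ modulo $\rho$, except for a factor $p$ which appears when $p\mid d_2$. That factor is harmless, since (\ref{dist}) and the assumed periodicity give
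$$F_n(pm)=\sum_{j=0}^{p-1}F_n(m+j\rho)=F_n(m).$$
This proves the claim.

Any set $X$ of level $\rho$ satisfies
\begin{equation}\label{inverse}
S_X(t,q)=S_X(t',q)\quad\text{if }q\ne0,\ 2\rho\mid q\text{ and }tt'\equiv1\!\!\pmod{4q}.
\end{equation}
To see this, note that the matrix
$$\begin{pmatrix}t&(tt'-1)/q\\ q&t'\end{pmatrix}\in\Gamma(2)$$
sends $(1,0)$ to $(t,q)$ and sends $(t',-q)$ to $(1,0)$. The vectors $(1,0)$ and $(t',-q)$ have the same class in $\mathbb P^1(\mathbb Z/\rho\mathbb Z)$, so (\ref{cocycle}) applies.

For any $X$, let $X^*$ be the set of $y\in(0,1/2)$ with $py\in\pm X$ modulo $1$. Then $N_{X^*}(y)=N_X(py)$. If $p\nmid q$, multiplication by $p$ permutes $\pm Z_q$, so
\begin{equation}\label{pull}
S_{X^*}(pt,q)=S_X(t,q).
\end{equation}
Take $Y=X_\rho$. Both $Y$ and $Y^*=X_\rho\cup X_n$ have level $\rho$. Let $(t,q)\in\mathcal P$ with $2\rho\mid q$ and $p\nmid q$. Taking inverses modulo $4q$, and using (\ref{inverse}) and (\ref{pull}) in turn,
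$$S_Y(t,q)=S_Y(t^{-1},q)=S_{Y^*}(pt^{-1},q)=S_{Y^*}(p^{-1}t,q)=S_{Y^{**}}(t,q).$$
So $S_X(t,q)=0$ for $X=Y^{**}\setminus Y=X_{p\rho}\cup X_{p^2\rho}$. This set has level $L=p^2\rho$, and the pairs just considered include every element of $\mathcal P$ congruent to $(1,2\rho)$ modulo $2L$. This contradicts Lemma \ref{key}.

\medskip
{\it Case 4: $l^2\mid n$ for some prime $l$.} If $n=9$, then $F_9(1)=0$ and $F_9(4)=1$. Otherwise $n/l\ge5$ and $p\mid n/l$. By induction there are suitable $m_1,m_2$ for $n/l$. By Lemma \ref{down}, $lm_1$ and $lm_2$ are suitable for $n$.
\end{proof}

\section{Primitive Divisors}

We return to a standard triple $(r,s,e)$.

\begin{proposition}\label{odd}
For every odd $n\ge5$ there is a prime $l\nmid rs$ such that $\bar R$ has order exactly $n$ modulo $l$ and $\ord_l(U_n)$ is odd.
\end{proposition}

\begin{proof}
Let $p$ be the largest prime factor of $n$. Put $\Psi=\prod_{d\mid n}|U_d|^{\mu(n/d)}$, and for $m\in\mathbb Z$ put
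\begin{equation}\label{chi}
\chi(m)=\prod_{d\mid n}\jac{V_{2m-n}}{|U_d|}^{\mu(n/d)}=\prod_l\jac{V_{2m-n}}{l}^{\ord_l(\Psi)}.
\end{equation}
The last product runs over the primes dividing some $U_d$ with $d\mid n$. By Lemma \ref{cong}, none of these divides $2r$, and those dividing $s$ contribute $1$.

For each remaining prime $l$, the order $\rho$ of $\bar R$ divides $n$. Lemma \ref{val}(a),(b) gives
$$\ord_l(\Psi)=\begin{cases}\ord_l(U_n)&\text{if }\rho=n,\\ 1&\text{if }n=\rho l^j\text{ with }j\ge1,\\ 0&\text{otherwise.}\end{cases}$$
In the middle case $l=p$, by Lemma \ref{val}(c), and $l\mid U_{n/p}$. By (\ref{period}), the corresponding factor in (\ref{chi}) has period $n/p$ in $m$. So if the proposition fails for $n$, then $\chi$ has period $n/p$.

On the other hand, Proposition \ref{law} and (\ref{MF}) give
$$\chi(m)=(-1)^{F_n(m)+\kappa_n}\,\eta^{\nu},\qquad\nu=\sum_{d\mid n}\mu(n/d)\,\eps_{\gcd(m,d)}.$$
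If $n\nmid m$, some prime divides $n$ to a higher power than it divides $m$, and the terms of $\nu$ cancel in pairs. If $n\mid m$ and $n$ is not a prime power, then $\nu$ is even, because $d\mapsto\eps_d$ is completely additive modulo $2$. Hence the integers supplied by Proposition \ref{aper} satisfy $\chi(m_1)\ne\chi(m_2)$. So $\chi$ does not have period $n/p$.
\end{proof}

In particular, the reductions of $R$ have unbounded order, so $R$ is non-torsion.

\begin{proposition}\label{even}
For every even $k\ge4$ there is a prime $p\nmid rs$ such that $\bar R$ has order exactly $2k$ modulo $p$ and $k\bar R=\bar T$.
\end{proposition}

\begin{proof}
We first estimate $C_k$ for all even $k\ge2$. For real $x$ we have $x^2-b\ge2|x|\sqrt{|b|}$ and $x^2-b\ge|x^2+b|$. Applying (\ref{dup}) to the point $(k/2)R$ therefore gives
$$\frac{\sqrt{|b|}}{|x_k|}\le\frac{|c|}4+2\le\frac{|e|}4+|r-s|.$$
Here we used $|r+s|\le|r-s|-2$. Since $|r-s|\ge4$, it follows that
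$$1\le\frac{C_{2k}}{C_k^4}=1+\frac{|b|}{x_k^2}\le(r-s)^4+|b|e^2=C_4.$$

The fraction $x_k=C_k^2/D_k$ is in lowest terms. So by (\ref{C}), $\log C_{2k}$ differs by a bounded amount from twice the naive height of $x_k$. By the theory of the canonical height, there is a number $\lambda$ such that $(C_{2^ik})^{1/4^i}\to\lambda^{k^2}$ as $i\to\infty$, for every $k$. Iterating the last inequality gives
$$|C_k|\le\lambda^{k^2}\le C_4^{1/3}|C_k|.$$
In particular $\lambda^4\ge|C_2|\ge4$ and $C_4\le\lambda^{16}$.

Suppose the proposition fails for some $k\ge4$, and let $p\mid C_k$. Then $p\nmid rs$ and $k\bar R=\bar T$, so $\bar R$ has order $2k/j$ for some odd $j>1$. Let $l$ be a prime factor of $j$. The point $(k/l)\bar R$ is killed by $2$, and its $l$-th multiple is $\bar T$, so it equals $\bar T$. By Lemma \ref{val}, $\ord_p(C_k)=\ord_p(lC_{k/l})$. Taking the product over the odd primes $l\mid k$, and using $\sum l^{-2}<1/4$,
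$$\lambda^{k^2-16/3}\le|C_k|\le\prod_l l\,|C_{k/l}|\le k\lambda^{k^2/4}.$$
This is impossible when $k\ge4$ and $\lambda\ge\sqrt2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
Let $p\nmid rs$. Then $p\mid B_j(R)$ exactly when $j\bar R=O$. Since $x(jQ)=x_j+b/x_j$, we have $\ord_pB_j(Q)=\frac12|\ord_p(x_j)|$. So $p\mid B_j(Q)$ exactly when $j\bar R\in\{O,\bar T\}$.

Let $n\ge5$ be odd. By (\ref{xn}), the prime in Proposition \ref{odd} is a primitive divisor of odd multiplicity of both $B_n(R)$ and $B_n(Q)$.

Now apply the same proposition to the standard triple $(s,r,e)$. It gives a prime which divides $V_n$ to an odd power, and for which $\bar R+\bar T$ has order $n$. Then $\bar R$ has order $2n$, so this is a different prime. It is a primitive divisor of $B_n(Q)$ and of $B_{2n}(R)$. The prime is odd and $2nR=2(nR+T)$, so its multiplicity in each of these terms is its multiplicity in $V_n$.

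For even $k\ge4$, the prime in Proposition \ref{even} is a primitive divisor of $B_k(Q)$ and of $B_{2k}(R)$. This covers every index in Theorems \ref{zsig} and \ref{mag}.

For the conclusions of Corollary \ref{cor}, note that $x_2=(r-s)^2/e$, so $2\mid B_2(Q)$. For even $n\ge4$, the term $B_n(Q)$ is therefore divisible by $2$ and by an odd primitive divisor. Hence $B_n(Q)$ has length at least $2$ for every $n>3$. Each doubling of the index adds a primitive divisor, so $B_n(2^{l-1}Q)=B_{2^{l-1}n}(Q)$ has length at least $l+1$. Finally, each divisor $d\ge4$ of $n$ contributes a different prime to $B_n(Q)$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{zsig} and \ref{mag} and Corollary \ref{cor}]
Let $x=x(R)$, so that $x(4x^2+cx+4b)$ is a square. Let $p$ be an odd prime. If $\ord_p(x)<0$, then $\ord_p(x)$ is even. If $\ord_p(x)>0$, then it is odd exactly when $p\mid b$, because $b$ is square-free. Hence $x=du^2/v^2$ for odd integers $d,u,v$ with
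$$d\mid b,\qquad\gcd(du,v)=\gcd(du,b/d)=1.$$
Put
$$r=du^4,\qquad s=(b/d)v^4,\qquad e=cu^2v^2+4r+4s.$$
These are all congruent to $1$ modulo $4$, with $rs<0$ and $\gcd(r,s)=1$. The integer $e$ is a square, because $x(4x^2+cx+4b)=e\,(x/uv)^2$. We also have
$$u^4v^4(c^2-64b)=e^2-8e(r+s)+16(r-s)^2.$$
A prime dividing both $e$ and $r-s$ would be coprime to $uv$, and its square would divide the right hand side. This is impossible, as $c^2-64b$ is square-free. So $(r,s,e)$ is standard.

Multiplying $x$-coordinates by $u^2v^2$ gives an isomorphism from $E$ to the curve of this triple. It takes $R$ to a point with $x$-coordinate $r$, and it multiplies each $x(jQ)$ by $u^2v^2$ too. So the valuations of all the terms are unchanged at primes not dividing $rs$. These include $2$ and all the primitive divisors found above. The results follow as in the proof of Theorem \ref{general}.
\end{proof}

\section{Examples of standard triples}

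Let $t$ and $w$ be positive integers with $\gcd(w,2t)=1$. Then $(1,1-4t,w^2)$ is standard. It gives the curve and point
$$y^2+xy=x^3+\left(\frac{w^2-9}4+4t\right)x^2+(1-4t)x,\qquad R=\left[1,\frac{w-1}2\right].$$
The point is rational and lies on the real identity component. Theorem \ref{general} applies to every member of this family, with no square-free condition.

Table 1 lists some standard triples, with terms found from (\ref{two}). The curves are written as $[a_1,a_2,a_3,a_4,a_6]$. The first line is Example \ref{ex}. In the second, $U_5=5^2\cdot23\cdot433$, so primitive divisors of even multiplicity do occur. In the last line $R$ is defined over $\mathbb Q(\sqrt{17})$, and $B_3(Q)=67$ is prime. So the bound $3$ for prime power terms in Theorem \ref{general} cannot be lowered.

\begin{center}
{\bf Table 1}\\[4pt]
\begin{tabular}{|c|c|r|r|r|r|}
\hline
$(r,s,e)$&$E$&$U_3$&$V_3$&$U_5$&$V_5$\\
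\hline
$(1,-3,9)$&$[1,4,0,-3,0]$&$7$&$43$&$-15857$&$30907$\\
$(1,-7,1)$&$[1,6,0,-7,0]$&$63$&$71$&$248975$&$350407$\\
$(1,-7,9)$&$[1,8,0,-7,0]$&$55$&$127$&$48439$&$1222831$\\
$(1,-3,17)$&$[1,6,0,-3,0]$&$-1$&$67$&$-76297$&$71875$\\
\hline
\end{tabular}
\end{center}

\end{document}
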